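\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RE{\mathbb{R}}
\def\CO{\mathbb{C}}
\def\Hi{\mathsf H}
\def\Sc{\mathsf S}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\B{\mathscr B}
\def\Bi{\mathsf B}
\def\fh{\mathfrak h}
\def\fb{\mathfrak b}
\def\Lp{L^{2}_{\varphi}}
\def\Lm{L^{2}_{\varphi^{-1}}}
\def\Lpp{L^{2}_{\varphi^{2}}}

\begin{document}

\title[Completeness and scattering matrix: a direct proof]{A direct proof of asymptotic completeness and of the scattering matrix formula for regular and singular perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic completeness criterion and of the formula for the scattering matrix obtained by Mantile and Posilicano for a couple $(A_{\Bi},A)$, where $A_{\Bi}$ differs from the self-adjoint operator $A$ by a regular and a singular term. The scattering matrix is computed directly from the wave operators by means of a Cayley transform, with no use of stationary scattering theory or of the invariance principle. The boundary values appearing in the formula come from a single resolvent identity. Some of the original hypotheses turn out to be unnecessary.
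\end{abstract}
\maketitle

\section{Introduction}
A boundary or interface condition changes the domain of a self-adjoint operator $A$, and such a perturbation is best described by a Kre\u\i n-type formula for the resolvent (see \cite{JFA}). In \cite{MP}, Mantile and Posilicano considered operators $A_{\Bi}$ in which a singular term of this kind is combined with a regular one, such as a short-range potential. Their resolvents have the form $R^{\Bi}_{z}=R_{z}+G_{z}\Lambda^{\Bi}_{z}G^{*}_{\bar z}$. The main result of \cite{MP} (Theorems 3.5 and 3.11 there) is a criterion for the asymptotic completeness of $(A_{\Bi},A)$, together with the formula
$$
\Sc^{\Bi}_{\lambda}=1-2\pi i\,\LL_{\lambda}\Lambda^{\Bi,+}_{\lambda}\LL_{\lambda}^{*}
$$
for the scattering matrix.

The proof in \cite{MP}, the only one known to us, builds on \cite{JMPA}. It obtains a Limiting Absorption Principle (LAP) from Renger's theory \cite{Reng}, the boundary values of $\Lambda^{\Bi}_{z}$ from bounds on reduced minimum moduli, and the wave operators from Schechter's criterion \cite{Sch}. It then applies the Birman--Yafaev stationary theory \cite{Y} to the couple of resolvents, and returns to $(A_{\Bi},A)$ by the invariance principle. The related formulae in \cite{BMN} and \cite{Ad} require trace-class conditions.

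Here the same result is proved using only the textbook facts listed in Subsection \ref{not}. There are two main simplifications. The first is that the Cayley transform of $A_{\Bi}$ maps $R^{\Bi}_{\bar z}\psi$ to $R^{\Bi}_{z}\psi$. For $z$ near the real axis these two vectors are determined by the incoming and outgoing asymptotes of $\psi$, and comparing them gives the scattering matrix (Lemma \ref{cayley}). The second is that $\Lambda^{\Bi}_{z}$ is an explicit function of the perturbed resolvent (see \eqref{Lz}), so its boundary values are an immediate consequence of LAP. The hypotheses (H5) and (H7.3) of \cite{MP}, and the limits required in (H7.2), are never used.

The paper is arranged as follows. Section 2 describes the setting and derives the algebraic identities we need. These are known: \eqref{Lz} is a form of \cite[Lemma 4.2]{JMPA} (compare also \cite{CFP}), which is used there only after the boundary values have been obtained by other means, and Lemma \ref{schur} is the Schur complement computation of \cite[Section 2.3]{MP}.

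Section 3 contains LAP (Theorem \ref{LAP}), asymptotic completeness (Theorem \ref{AC}) and the formula for the scattering matrix (Theorem \ref{SM}). For LAP we run Agmon's Fredholm argument \cite{Agmon} on a difference of resolvents, an idea taken from \cite{Reng}. For completeness we use the smoothness argument of Kato \cite{Kato} and Lavine \cite{Lav}. In the present setting both are short, and we give them in full. Limit formulae of the type \eqref{red} belong to the stationary theory (see \cite[Chapter 2]{Y}), and Abel means were combined with Kre\u\i n's formula in \cite{Ad}. We have not seen the derivation through the Cayley transform elsewhere.

\subsection{Notation and standard facts}\label{not}
{\ }\par
\vskip4pt\noindent$\bullet$ $\B(X,Y)$ and ${\mathfrak S}_{\infty}(X,Y)$ are the bounded and the compact operators from $X$ to $Y$. Scalar products and dualities are conjugate-linear in the first argument.
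\vskip4pt\noindent$\bullet$ $R_{z}:=(-A+z)^{-1}$. Objects attached to $A'$, $A_{\Bi}$, \dots\ carry the corresponding mark: $R'_{z}$, $R^{\Bi}_{z}$, and so on.
\vskip4pt\noindent$\bullet$ A set is discrete in an open set $E\subseteq\RE$ if it has no accumulation point in $E$. The interior of $E\subseteq\RE$ is $\mathring E$.
\vskip4pt\noindent$\bullet$ $W_{\pm}(A',A):=\text{s-}\lim_{t\to\pm\infty}e^{itA'}e^{-itA}P_{ac}$, where $P_{ac}$ projects onto the absolutely continuous subspace of $A$. The couple $(A',A)$ is \emph{complete} if both $W_{\pm}(A',A)$ and $W_{\pm}(A,A')$ exist. In that case they are mutually adjoint unitary maps between the absolutely continuous subspaces, and they intertwine $A$ and $A'$. By the chain rule, completeness is transitive (see \cite[Section XI.3]{RS}). A complete couple is \emph{asymptotically complete} if $\sigma_{sc}(A)=\sigma_{sc}(A')=\varnothing$.
\vskip4pt\noindent$\bullet$ Fatou's theorem: the Poisson integral of a finite complex measure on $\RE$ converges almost everywhere to the density of its absolutely continuous part.
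\vskip4pt\noindent$\bullet$ We also use the spectral theorem (with Stone's formula and direct integrals), Plancherel's theorem for Hilbert-space-valued functions, the Fredholm alternative, and Weyl's theorem on the essential spectrum.

\section{Kre\u\i n-type resolvent formulae}
\subsection{The setting}
We recall the framework of \cite{MP}. Let $A$ be self-adjoint in $\Hi$, and let $\Hi_{A}$ be its domain with the graph norm. For $k=1,2$, let $\fh_{k}$ be a Hilbert space, densely and continuously embedded in a reflexive Banach space $\fb_{k}$, and let $\tau_{k}\in\B(\Hi_{A},\fh_{k})$. Put $\fh:=\fh_{1}\oplus\fh_{2}$, $\fb:=\fb_{1}\oplus\fb_{2}$, $\tau u:=\tau_{1}u\oplus\tau_{2}u$ and
$$
G^{k}_{z}:=(\tau_{k}R_{\bar z})^{*},\qquad G_{z}:=(\tau R_{\bar z})^{*}=\begin{bmatrix}G^{1}_{z}&G^{2}_{z}\end{bmatrix},\qquad z\in\varrho(A).
$$
Unless stated otherwise, $G_{z}$ is restricted to $\fb^{*}\hookrightarrow\fh^{*}$. The map $\tau$ has a $\fb$-valued linear extension such that $\tau G_{z}\in\B(\fb^{*},\fb)$ and $(\tau G_{z})^{*}=\tau G_{\bar z}$. (This symmetry is implicit in \cite{MP}, where it enters the construction of $A_{\Bi}$.)

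Let $\Bi=(B_{0},B_{1},B_{2})$, where $B_{0}\in\B(\fb_{2}^{*},\fb_{2,2}^{*})$, $B_{1}=B_{1}^{*}\in\B(\fb_{1},\fb_{1}^{*})$, $B_{2}\in\B(\fb_{2},\fb_{2,2}^{*})$ and $\fb_{2,2}$ is a further reflexive space. Define
\begin{align*}
M^{\Bi}_{z}&:=(1\oplus B_{0})-(B_{1}\oplus B_{2})\tau G_{z},&\Lambda^{\Bi}_{z}&:=(M^{\Bi}_{z})^{-1}(B_{1}\oplus B_{2}),\\
M^{B_{1}}_{z}&:=1-B_{1}\tau_{1}G^{1}_{z},&\Lambda^{B_{1}}_{z}&:=(M^{B_{1}}_{z})^{-1}B_{1},
\end{align*}
whenever the bounded inverses exist. The self-adjoint operators $A_{\Bi}$ and $A_{B_{1}}$ are defined by
\begin{equation}\label{krein}
R^{\Bi}_{z}=R_{z}+G_{z}\Lambda^{\Bi}_{z}G^{*}_{\bar z},\qquad R^{B_{1}}_{z}=R_{z}+G^{1}_{z}\Lambda^{B_{1}}_{z}G^{1*}_{\bar z}.
\end{equation}
The theorem to be proved presupposes that these two operators exist. Accordingly, we assume only that each formula in \eqref{krein} gives the resolvent of a self-adjoint operator at one point $z$ at least.

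\subsection{Changing the spectral parameter}
Let $A$ and $A'$ be any two self-adjoint operators, and fix $w\in\varrho(A)\cap\varrho(A')$. Set
\begin{equation}\label{N}
N_{z}:=(w-z)+(w-z)^{2}R_{z},
\end{equation}
and define $N'_{z}$ in the same way. For $z\ne w$, $N_{z}$ is the inverse of $(w-z)^{-1}-R_{w}$. Hence, for $z\in\varrho(A)\cap\varrho(A')$,
\begin{equation}\label{NN}
N'_{z}-N_{z}=N_{z}YN'_{z}=N'_{z}YN_{z},\qquad Y:=R'_{w}-R_{w}.
\end{equation}
Consider now any families $G_{z}=(\tau R_{\bar z})^{*}$, $M_{z}=C-B\tau G_{z}$ and $\Lambda_{z}=M_{z}^{-1}B$, where $C$, $B$, $\tau R_{z}$ and $\tau G_{z}$ are bounded. Both formulae in \eqref{krein} involve families of this form.

\begin{lemma}\label{shift}
Suppose that, at $z=w$, the operator $M_{z}$ has a bounded inverse and $R'_{z}=R_{z}+G_{z}\Lambda_{z}G^{*}_{\bar z}$. Then the same is true for all $z\in\varrho(A)\cap\varrho(A')$, and
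\begin{equation}\label{Lz}
\Lambda_{z}=\Lambda_{w}+\Lambda_{w}G^{*}_{\bar w}N'_{z}G_{w}\Lambda_{w}.
\end{equation}
\end{lemma}
\begin{proof}
The resolvent identity gives $N_{z}G_{w}=(w-z)G_{z}$, $G^{*}_{\bar w}N_{z}=(w-z)G^{*}_{\bar z}$ and $\tau(G_{z}-G_{w})=(w-z)G^{*}_{\bar w}G_{z}$. Therefore
$$M_{z}=M_{w}\big(1-\Lambda_{w}G^{*}_{\bar w}N_{z}G_{w}\big).$$
By \eqref{NN} with $Y=G_{w}\Lambda_{w}G^{*}_{\bar w}$, the second factor has the inverse $1+\Lambda_{w}G^{*}_{\bar w}N'_{z}G_{w}$. This proves \eqref{Lz}. Using \eqref{NN} again,
\[
(w-z)^{2}G_{z}\Lambda_{z}G^{*}_{\bar z}=N_{z}(Y+YN'_{z}Y)N_{z}=N'_{z}-N_{z}=(w-z)^{2}(R'_{z}-R_{z}).\qedhere
\]
\end{proof}

\subsection{Eliminating the regular part}
By \eqref{krein}, for $z\in\varrho(A)\cap\varrho(A_{B_{1}})$,
\begin{equation}\label{GB1}
G^{B_{1}}_{z}:=(\tau_{2}R^{B_{1}}_{\bar z})^{*}=G^{2}_{z}+G^{1}_{z}\Lambda^{B_{1}}_{z}\tau_{1}G^{2}_{z}\in\B(\fb_{2}^{*},\Hi).
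\end{equation}
By the resolvent identity, $G^{B_{1}}_{z}$ and $\tau_{2}G^{B_{1}}_{z}$ are then defined and bounded for all $z\in\varrho(A_{B_{1}})$. Put $\widehat M^{\Bi}_{z}:=B_{0}-B_{2}\tau_{2}G^{B_{1}}_{z}$ and $\widehat\Lambda^{\Bi}_{z}:=(\widehat M^{\Bi}_{z})^{-1}B_{2}$.

\begin{lemma}\label{schur}
For $z\in\varrho(A_{\Bi})\cap\varrho(A_{B_{1}})$, the operator $\widehat M^{\Bi}_{z}$ has a bounded inverse and
\begin{equation}\label{alt}
R^{\Bi}_{z}=R^{B_{1}}_{z}+G^{B_{1}}_{z}\widehat\Lambda^{\Bi}_{z}G^{B_{1}*}_{\bar z}.
\end{equation}
For non-real $z$,
\begin{equation}\label{block}
\Lambda^{\Bi}_{z}=\begin{bmatrix}\Lambda^{B_{1}}_{z}&0\\0&0\end{bmatrix}
+\begin{bmatrix}\Lambda^{B_{1}}_{z}\tau_{1}G^{2}_{z}\\1\end{bmatrix}\widehat\Lambda^{\Bi}_{z}\begin{bmatrix}\tau_{2}G^{1}_{z}\Lambda^{B_{1}}_{z}&1\end{bmatrix}.
\end{equation}
\end{lemma}
\begin{proof}
Let $z$ be non-real. By Lemma \ref{shift}, both $M^{\Bi}_{z}$ and its upper left block $M^{B_{1}}_{z}$ are invertible. Hence so is the Schur complement, which is $\widehat M^{\Bi}_{z}$ by \eqref{GB1}. Solving $M^{\Bi}_{z}(\phi_{1}\oplus\phi_{2})=B_{1}\xi_{1}\oplus B_{2}\xi_{2}$ row by row gives
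$$
\phi_{1}=\Lambda^{B_{1}}_{z}(\xi_{1}+\tau_{1}G^{2}_{z}\phi_{2}),\qquad \phi_{2}=\widehat\Lambda^{\Bi}_{z}(\xi_{2}+\tau_{2}G^{1}_{z}\Lambda^{B_{1}}_{z}\xi_{1}),
$$
which is \eqref{block}. Inserting \eqref{block} in \eqref{krein} gives \eqref{alt}. Real values of $z$ are covered by Lemma \ref{shift}, applied to the operators $A_{B_{1}}$ and $A_{\Bi}$.
\end{proof}

\section{Limiting absorption, completeness and the scattering matrix}
From now on $\Hi=L^{2}(M)$ for some measure space $M$, and $\varphi:M\to[1,+\infty)$ is measurable. We write $\Lp$ for the space with norm $\|u\|_{\varphi}:=\|\varphi u\|$. Thus $\Lp\hookrightarrow\Hi\hookrightarrow\Lm=(\Lp)^{*}$, with dense embeddings.

A self-adjoint operator \emph{satisfies LAP on} an open set $\Sigma\subseteq\RE$ if its resolvent, as a $\B(\Lp,\Lm)$-valued function, extends continuously from $\CO_{\pm}$ to $\CO_{\pm}\cup\Sigma$. The boundary values are denoted by $R^{\pm}_{\lambda}$. For $z=\lambda+i\epsilon$, $\epsilon>0$, we put
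$$
D_{z}:=\frac{i}{2\pi}(R_{z}-R_{\bar z})=\frac{\epsilon}{\pi}R_{\bar z}R_{z}\ge0,\qquad D_{\lambda}:=\frac{i}{2\pi}(R^{+}_{\lambda}-R^{-}_{\lambda}).
$$
Under LAP on $\Sigma$, Stone's formula reads
\begin{equation}\label{stone}
f(A)u=\int f(\lambda)D_{\lambda}u\,d\lambda\quad\text{in }\Lm,\qquad f\in C_{c}(\Sigma),\ u\in\Lp,
\end{equation}
so the spectrum in $\Sigma$ is purely absolutely continuous.

Each hypothesis below is implied by the one with the same label in \cite{MP}. The letter $\mu$ always stands for an arbitrary, sufficiently large real number.

\vskip5pt\noindent
(H1) $A_{B_{1}}$ is bounded from above and $R^{B_{1}}_{\mu}\in\B(\Lp)$.
\vskip5pt\noindent
(H2) $A_{B_{1}}$ satisfies LAP on $\Sigma_{1}:=\RE\backslash e(A_{B_{1}})$, where $e(A_{B_{1}})$ is a closed Lebesgue null set.
\vskip5pt\noindent
(H3) For every compact $K\subset\Sigma_{1}$ there is $c_{K}$ such that $\|R^{B_{1},\pm}_{\lambda}f\|\le c_{K}\|f\|_{\varphi^{2}}$ whenever $\lambda\in K$, $f\in\Lpp$ and $D^{B_{1}}_{\lambda}f=0$.
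\vskip5pt\noindent
(H4) $A_{\Bi}$ is bounded from above, the embedding $\fh_{2}\hookrightarrow\fb_{2}$ is compact, and $G^{B_{1}}_{\mu}$ extends to an element of $\B(\fh_{2}^{*},\Lpp)$.
\vskip5pt

\begin{theorem}\label{LAP}
Assume (H1)--(H4). Then $\sigma_{p}(A_{\Bi})\cap\Sigma_{1}$ is discrete in $\Sigma_{1}$, so that $e(A_{\Bi}):=e(A_{B_{1}})\cup\sigma_{p}(A_{\Bi})$ is a closed null set. The operator $A_{\Bi}$ satisfies LAP on $\RE\backslash e(A_{\Bi})$, and $\sigma_{ess}(A_{\Bi})=\sigma_{ess}(A_{B_{1}})$.
\end{theorem}
\begin{proof}
By (H4), $G^{B_{1}}_{\mu}$ is compact from $\fb_{2}^{*}$ to $\Lpp$. Hence, by \eqref{alt},
\begin{equation}\label{Y}
Y:=R^{\Bi}_{\mu}-R^{B_{1}}_{\mu}\in{\mathfrak S}_{\infty}(\Lm,\Lpp),
\end{equation}
and the essential spectra agree by Weyl's theorem.

Take $w=\mu$ in \eqref{N}. By (H2), $N^{B_{1}}_{z}$ has continuous boundary values $N^{\pm}_{\lambda}$ on $\Sigma_{1}$. Let $\NN$ be the set of $\lambda\in\Sigma_{1}$ such that, for one of the two signs, $u=N^{\pm}_{\lambda}Yu$ has a non-zero solution $u\in\Lm$.

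Let $K\subset\Sigma_{1}$ be compact, let $\lambda\in K\cap\NN$, and let $u$ be such a solution. With $f:=Yu\in\Lpp$,
$$
u=(\mu-\lambda)f+(\mu-\lambda)^{2}R^{B_{1},\pm}_{\lambda}f,
$$
and in particular $\lambda\neq\mu$. Since $Y$ is symmetric, $\langle f,u\rangle$ is real. Taking imaginary parts gives $\langle f,D^{B_{1}}_{\lambda}f\rangle=0$. As $D^{B_{1}}_{\lambda}$ defines a non-negative form, $D^{B_{1}}_{\lambda}f=0$. So (H3) yields $u\in\Hi$ and
\begin{equation}\label{apriori}
\|u\|\le C_{K}\|Yu\|_{\varphi^{2}}.
\end{equation}
By (H1) and duality, $R^{B_{1}}_{\mu}$ is bounded in $\Lm$. We may therefore let $z\to\lambda\pm i0$ in the identity $(1-(\mu-z)R^{B_{1}}_{\mu})N^{B_{1}}_{z}f=(\mu-z)f$. The result is $u=(\mu-\lambda)R^{\Bi}_{\mu}u$, that is, $A_{\Bi}u=\lambda u$.

If $K\cap\NN$ were infinite, we would get an orthonormal sequence of eigenvectors $u_{n}$ satisfying \eqref{apriori}. This is impossible, since $\|Yu_{n}\|_{\varphi^{2}}\to0$ by \eqref{Y}. Thus $\NN$ is contained in $\sigma_{p}(A_{\Bi})$ and is discrete in $\Sigma_{1}$.

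For $\lambda\in\Sigma_{1}\backslash\NN$, the operator $1-N^{\pm}_{\lambda}Y$ is invertible in $\Lm$ by the Fredholm alternative. By \eqref{NN}, for $z\in\CO_{\pm}$ near $\lambda$,
$$
N^{\Bi}_{z}=(1-N^{B_{1}}_{z}Y)^{-1}N^{B_{1}}_{z},
$$
and the right-hand side is continuous up to the real axis. By \eqref{N}, $A_{\Bi}$ satisfies LAP on $\Sigma_{1}\backslash\NN$; the point $\mu$ is harmless, because $\mu\in\varrho(A_{\Bi})$. In particular, $A_{\Bi}$ has no eigenvalue in $\Sigma_{1}\backslash\NN$, and so $\NN=\sigma_{p}(A_{\Bi})\cap\Sigma_{1}$.
\end{proof}

The next hypothesis concerns the regular part alone.
\vskip5pt\noindent
(H6) The couple $(A_{B_{1}},A)$ is complete.
\vskip5pt

\begin{theorem}\label{AC}
Assume (H1)--(H4) and (H6). Then $(A_{\Bi},A)$ is complete. It is asymptotically complete if, in addition, $\sigma_{sc}(A)=\varnothing$ and
\begin{itemize}
\item[(i)] the accumulation points of $e(A_{B_{1}})\cap\mathring\sigma_{ess}(A_{B_{1}})$ form a set which is discrete in $\mathring\sigma_{ess}(A_{B_{1}})$;
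\item[(ii)] $\partial\sigma_{ess}(A_{B_{1}})$ is countable.
\end{itemize}
\end{theorem}
\begin{proof}
Let $A',A''$ denote $A_{B_{1}},A_{\Bi}$, in either order. By (H6) and the chain rule, completeness follows once $W_{\pm}(A'',A')$ are shown to exist. Both operators satisfy LAP on $\Sigma:=\RE\backslash e(A_{\Bi})$, and $Y:=R''_{\mu}-R'_{\mu}$ is compact from $\Lm$ to $\Lp$ by \eqref{Y}.

Take $u\in\Lp$ and a real $f\in C_{c}(\Sigma)$. Put $g(\lambda):=(\mu-\lambda)f(\lambda)$ and
$$
J:=f(A'')f(A'),\qquad\psi(t):=e^{itA''}Je^{-itA'}u.
$$
Since $A''J-JA'=g(A'')Yg(A')$, we have $\frac{d}{dt}\psi(t)=ie^{itA''}g(A'')h(t)$, where, by \eqref{stone},
$$
h(t):=Yg(A')e^{-itA'}u=\int e^{-it\lambda}g(\lambda)YD'_{\lambda}u\,d\lambda.
$$
By Plancherel's theorem, $h\in L^{2}(\RE;\Lp)$. For $s<t$, put $\tilde h(\lambda):=\int_{s}^{t}e^{ir\lambda}h(r)\,dr$. Expanding the square, and using \eqref{stone} and Plancherel's theorem again, we get
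$$
\|\psi(t)-\psi(s)\|^{2}=\int g(\lambda)^{2}\langle\tilde h(\lambda),D''_{\lambda}\tilde h(\lambda)\rangle\,d\lambda\le C\int_{s}^{t}\|h(r)\|^{2}_{\varphi}\,dr,
$$
with $C$ independent of $s$ and $t$. Hence $\psi(t)$ converges as $t\to\pm\infty$.

The operator $f(A'')-f(A')$ is compact: approximate $f$ uniformly on the two spectra by polynomials in $(\mu-\lambda)^{-1}$. Moreover, $e^{-itA'}f(A')u\to0$ weakly, by the Riemann--Lebesgue lemma. Therefore $\psi(t)-e^{itA''}e^{-itA'}f(A')^{2}u\to0$. Since $\RE\backslash\Sigma$ is a null set, the vectors $f(A')^{2}u$ are dense in the absolutely continuous subspace of $A'$. So $W_{\pm}(A'',A')$ exist.

By Theorem \ref{LAP}, a singular continuous spectral measure of $A_{\Bi}$ is carried by $e(A_{\Bi})\cap\sigma_{ess}(A_{B_{1}})$, which is contained in
$$
\big(e(A_{B_{1}})\cap\mathring\sigma_{ess}(A_{B_{1}})\big)\cup\partial\sigma_{ess}(A_{B_{1}})\cup\big(\sigma_{p}(A_{\Bi})\cap\Sigma_{1}\big).
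$$
These three sets are countable, by (i), (ii) and Theorem \ref{LAP} respectively. A measure without atoms which is carried by a countable set is zero, so $\sigma_{sc}(A_{\Bi})=\varnothing$.
\end{proof}

\subsection{The formula for the scattering matrix}
Let $F$ be a unitary map from the absolutely continuous subspace of $A$ onto $\int^{\oplus}_{\sigma_{ac}(A)}\Hi_{\lambda}\,d\lambda$ which diagonalizes $A$. As usual for direct integrals, $\Hi$ is taken to be separable here. We extend $F$ by zero on the singular subspace, set $\Hi_{\lambda}:=\{0\}$ outside $\sigma_{ac}(A)$, and write $u_{\lambda}:=(Fu)_{\lambda}$. By Fatou's theorem, for any $u,v\in\Hi$,
\begin{equation}\label{fatou}
\lim_{\epsilon\searrow0}\frac{\epsilon}{\pi}\langle R_{\lambda\pm i\epsilon}v,R_{\lambda\pm i\epsilon}u\rangle=\lim_{\epsilon\searrow0}\langle v,D_{\lambda+i\epsilon}u\rangle=\langle v_{\lambda},u_{\lambda}\rangle\quad\text{for a.e. }\lambda.
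\end{equation}
For a complete couple $(A',A)$, the scattering operator is $\Sc:=W_{+}^{*}W_{-}$, where $W_{\pm}:=W_{\pm}(A',A)$. The scattering matrix is defined, for a.e.\ $\lambda$, by $(\Sc u)_{\lambda}=\Sc_{\lambda}u_{\lambda}$.

\begin{lemma}\label{cayley}
Let $(A',A)$ be any complete couple, and let $u,v\in\Hi$. There is a sequence $\epsilon\searrow0$ along which, for a.e.\ $\lambda$ and with $z=\lambda+i\epsilon$,
\begin{equation}\label{red}
\langle v_{\lambda},(\Sc_{\lambda}-1)u_{\lambda}\rangle=-\lim\frac{2i\epsilon^{2}}{\pi}\,\langle R_{z}v,(R'_{z}-R_{z})R_{\bar z}u\rangle.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{fatou}, for a.e.\ $\lambda$, $\sqrt\epsilon\,\|R_{z}v\|$ stays bounded and $\sqrt\epsilon\,\|R_{\bar z}(1-P_{ac})u\|\to0$. Since $\epsilon\|R'_{z}-R_{z}\|\le2$, we may suppose that $u=P_{ac}u$.

Put $\psi:=W_{-}u=W_{+}\Sc u$. From $R_{z}=-i\int_{0}^{\infty}e^{itz}e^{-itA}dt$ and Plancherel's theorem,
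$$
\int\epsilon\,\|R'_{z}\psi-R_{z}\Sc u\|^{2}d\lambda=2\pi\epsilon\int_{0}^{\infty}e^{-2\epsilon t}\|e^{-itA'}\psi-e^{-itA}\Sc u\|^{2}dt.
$$
This tends to $0$ with $\epsilon$, by the definition of $W_{+}$. In the same way, the definition of $W_{-}$ gives $\int\epsilon\,\|R'_{\bar z}\psi-R_{\bar z}u\|^{2}d\lambda\to0$. Choose a sequence along which both integrands tend to $0$ for a.e.\ $\lambda$, and write $a\approx b$ for $\sqrt\epsilon\,\|a-b\|\to0$.

The Cayley transform $1-2i\epsilon R'_{z}=(-A'+\bar z)R'_{z}$ is unitary. Hence
\begin{align*}
R_{z}\Sc u\approx R'_{z}\psi=(1-2i\epsilon R'_{z})R'_{\bar z}\psi&\approx(1-2i\epsilon R'_{z})R_{\bar z}u\\
&=R_{z}u-2i\epsilon(R'_{z}-R_{z})R_{\bar z}u.
\end{align*}
Now take the scalar product with $\frac{\epsilon}{\pi}R_{z}v$ and apply \eqref{fatou}.
\end{proof}

Our last hypothesis, (H7), consists of the following three conditions.
\vskip5pt\noindent
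(H7.1) $A$ is bounded from above and, for a.e.\ $\lambda$, the limits $R^{\pm}_{\lambda}:=\lim_{\epsilon\searrow0}R_{\lambda\pm i\epsilon}$ exist in $\B(\Lp,\Lm)$.
\vskip5pt\noindent
(H7.2) $G^{1}_{\mu}\in\B(\fh_{1}^{*},\Lp)$.
\vskip5pt\noindent
(H7.4) For $\lambda\in\Sigma_{1}$, the limits $\lim_{\epsilon\searrow0}\tau_{2}G^{1}_{\lambda\pm i\epsilon}$ exist in $\B(\fb_{1}^{*},\fb_{2})$.
\vskip5pt

\begin{theorem}\label{SM}
Assume (H1)--(H4), (H6) and (H7). For every $\lambda\in\RE\backslash e(A_{\Bi})$, the limits $\Lambda^{\Bi,\pm}_{\lambda}:=\lim_{\epsilon\searrow0}\Lambda^{\Bi}_{\lambda\pm i\epsilon}$ exist in $\B(\fb,\fb^{*})$. They are given by \eqref{block}, with each factor replaced by its norm limit. The scattering matrix of $(A_{\Bi},A)$ has the representation
\begin{equation}\label{S}
\Sc^{\Bi}_{\lambda}=1-2\pi i\,\LL_{\lambda}\Lambda^{\Bi,+}_{\lambda}\LL_{\lambda}^{*},\qquad\lambda\in\sigma_{ac}(A)\backslash e(A_{\Bi}),
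\end{equation}
where $\LL_{\lambda}\in\B(\fb^{*},\Hi_{\lambda})$ is the $\mu$-independent operator
\begin{equation}\label{L}
\LL_{\lambda}\phi:=(\mu-\lambda)(FG_{\mu}\phi)_{\lambda}.
\end{equation}
As always for objects defined through $F$, \eqref{S} and \eqref{L} are meant for a.e.\ $\lambda$.
\end{theorem}
\begin{proof}
\emph{Boundary values.} By \eqref{Lz} with $w=\mu$,
\begin{align*}
\Lambda^{B_{1}}_{z}&=\Lambda^{B_{1}}_{\mu}+\Lambda^{B_{1}}_{\mu}G^{1*}_{\mu}N^{B_{1}}_{z}G^{1}_{\mu}\Lambda^{B_{1}}_{\mu},\\
\widehat\Lambda^{\Bi}_{z}&=\widehat\Lambda^{\Bi}_{\mu}+\widehat\Lambda^{\Bi}_{\mu}G^{B_{1}*}_{\mu}N^{\Bi}_{z}G^{B_{1}}_{\mu}\widehat\Lambda^{\Bi}_{\mu}.
\end{align*}
The operators $G^{1}_{\mu}$ and $G^{B_{1}}_{\mu}$ are bounded into $\Lp$. So, by (H2) and Theorem \ref{LAP}, these two families have boundary values on $\RE\backslash e(A_{\Bi})$, in $\B(\fb_{1},\fb_{1}^{*})$ and $\B(\fb_{2},\fb_{2}^{*})$ respectively. The other factors in \eqref{block} converge by (H7.4) and $\tau_{1}G^{2}_{z}=(\tau_{2}G^{1}_{\bar z})^{*}$.

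\emph{The operator $\LL_{\lambda}$.} Let $\mathcal D$ be a countable dense subset of $\Lp$; it is also dense in $\Hi$. For a.e.\ $\lambda$, the vectors $u_{\lambda}$, $u\in\mathcal D$, span a dense subspace of $\Hi_{\lambda}$ and, by \eqref{fatou} and (H7.1),
$$\langle v_{\lambda},u_{\lambda}\rangle=\langle v,D_{\lambda}u\rangle,\qquad u,v\in\mathcal D.$$
Hence $u\mapsto u_{\lambda}$ extends from $\mathcal D$ to an operator $\Gamma_{\lambda}\in\B(\Lp,\Hi_{\lambda})$ with $\Gamma_{\lambda}^{*}\Gamma_{\lambda}=D_{\lambda}$. By approximation, each $u\in\Lp$ satisfies $\Gamma_{\lambda}u=u_{\lambda}$ a.e.

By \eqref{GB1}, (H4) and (H7.2), $G_{\mu}\in\B(\fb^{*},\Lp)$. Thus \eqref{L} is realized by the bounded operator $\LL_{\lambda}=(\mu-\lambda)\Gamma_{\lambda}G_{\mu}$. It does not depend on $\mu$, because $G_{\nu}=(-A+\mu)R_{\nu}G_{\mu}$. Let $z=\lambda+i\epsilon$ and $u\in\mathcal D$. Since $\tau R_{z}=G^{*}_{\mu}(1+(\mu-z)R_{z})$, (H7.1) gives, in the norm of $\fb$,
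\begin{equation}\label{tauD}
\tau D_{z}u=\frac{i}{2\pi}G^{*}_{\mu}\big((\mu-z)R_{z}-(\mu-\bar z)R_{\bar z}\big)u\longrightarrow(\mu-\lambda)G^{*}_{\mu}D_{\lambda}u=\LL_{\lambda}^{*}u_{\lambda}.
\end{equation}

\emph{The formula.} The couple $(A_{\Bi},A)$ is complete by Theorem \ref{AC}. Insert $R^{\Bi}_{z}-R_{z}=(\tau R_{\bar z})^{*}\Lambda^{\Bi}_{z}\tau R_{z}$ in \eqref{red} and use \eqref{tauD}. For $u,v\in\mathcal D$ and a.e.\ $\lambda$,
$$
\langle v_{\lambda},(\Sc^{\Bi}_{\lambda}-1)u_{\lambda}\rangle=-2\pi i\lim\,\langle\tau D_{z}v,\Lambda^{\Bi}_{z}\tau D_{z}u\rangle=-2\pi i\,\langle\LL^{*}_{\lambda}v_{\lambda},\Lambda^{\Bi,+}_{\lambda}\LL^{*}_{\lambda}u_{\lambda}\rangle.
$$
As $\mathcal D$ is countable, one null set serves for all $u,v\in\mathcal D$, and \eqref{S} follows by density.
\end{proof}

\begin{remark}
In \cite{MP}, formula \eqref{L} is written for $\phi\in\fh^{*}$, and $\Lambda^{\Bi,\pm}_{\lambda}$ is obtained as a limit in the weaker norm of $\B(\fh_{1}\oplus\fb_{2},\fh_{1}^{*}\oplus\fb_{2}^{*})$. Since $\Lambda^{\Bi,+}_{\lambda}$ in fact maps $\fb$ into $\fb^{*}$, only the restriction of $\LL_{\lambda}$ to $\fb^{*}$ enters the product. So \eqref{S} is exactly the formula of \cite[Theorem 3.11]{MP}.
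\end{remark}

\begin{remark}
Hypothesis (H7.4) is needed only to pass to the limit factor by factor in \eqref{block}. Indeed, \eqref{Lz} for the operators $A$ and $A_{\Bi}$, together with Theorem \ref{LAP}, gives directly
$$
\Lambda^{\Bi,\pm}_{\lambda}=\Lambda^{\Bi}_{\mu}+(\mu-\lambda)\Lambda^{\Bi}_{\mu}G^{*}_{\mu}\big(1+(\mu-\lambda)R^{\Bi,\pm}_{\lambda}\big)G_{\mu}\Lambda^{\Bi}_{\mu},\qquad\lambda\in\RE\backslash e(A_{\Bi}).
$$
Hence \eqref{S} holds without (H7.4) as well.
\end{remark}

\end{document}
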